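\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathrm{vac}}
\title{\bf No Monster symmetry for Extremal CFTs\\ with $48\le c\le 240$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the discrete symmetries of extremal selfdual CFTs of central charge $c=24k$. Monster symmetry is known to be impossible at $k=2$. We prove that it is impossible for every $k$ from $2$ to $10$, and for the extremal SCFT with $c=72$. We also prove that for every even $k$ the twist fields of a non-anomalous $\Z_2$ symmetry have dimension greater than $7k/10$.
\end{abstract}

\tableofcontents

\section{Introduction}

Witten has proposed that pure gravity in $AdS_3$ is described by extremal CFTs \cite{Witten}. These theories, first considered in \cite{HoehnThesis}, are selfdual chiral CFTs with $c=24k$ in which every state of dimension at most $k$ is a Virasoro descendant of the vacuum. At $k=1$ the Monster module $V^\natural$ is an example. For $k>1$ no ECFT is known. The coefficients of the extremal partition functions decompose naturally into dimensions of Monster representations, and it was suggested in \cite{Witten} that the Monster could act for all $k$.

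Gaiotto ruled this out for the ECFT and the extremal SCFT with $c=48$ \cite{Gaiotto}, and H\"ohn obtained a related conditional result at the same central charge \cite{Hoehn}. The analysis of \cite{Gaiotto} left all higher $k$ open, and it produced a plausible twisted partition function at $k=3$. Lin and Pei later showed that a conjecture of Segal, Stolz and Teichner would forbid ECFTs altogether for infinitely many $k$ \cite{LinPei}. That argument is conditional, and it does not apply at $k=6,9,10$. To our knowledge, $k=2$ has remained the only value at which Monster symmetry is excluded without an unproved conjecture.

In this note we prove that
\begin{center}
\emph{no unitary ECFT with $2\le k\le 10$ admits a non-trivial action of the Monster.}
\end{center}
We assume nothing about the anomaly of the action or the representations which occur. The same conclusion follows for the $k^*=6$ ESCFT, where $c=12k^*$. Along the way we show that for all even $k$, and any non-anomalous involution, the twisted ground state has dimension $h>7k/10$. The bound indicated in \cite{Gaiotto} is $h>k/2$. For large even $k$ the new bound prevents the lightest primaries from being assembled out of graded pieces of $V^\natural$, provided that the class $2A$ is non-anomalous.

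As in \cite{Gaiotto}, we concentrate on an involution $g$ in the class $2A$ and combine modularity with the OPE of its twist fields. We do not try to determine the twisted partition function. We only estimate the trace of $g$ on the states of dimension $k+1$. Section 2 expresses this trace in terms of the light twist fields, and bounds their number. Section 3 shows that the twist fields cannot be very light, so that the trace is small. The main new tool there is a two-sided bound on the coefficients of the Virasoro vacuum block, valid at finite $c$. In Section 4 we see that no selfdual Monster representation of the required dimension has such a small trace. The last two sections treat the ESCFT and large $k$. We do not settle the question of Monster symmetry for $k\ge 11$, nor the existence of ECFTs.

\section{$\Z_2$ twisted partition functions}

By an ECFT we mean a unitary, strongly rational, holomorphic vertex operator algebra $V$ with the spectrum described above. As usual in physics, unitarity is understood to include the twisted sectors, which are then unitary Virasoro representations with positive dimensions. We use the following standard facts about an involution $g$ of $V$ \cite{DLM,EMS}.
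\begin{itemize}
\item[(a)] There is a unique irreducible twisted sector $V(g)$. If $Z_g=\Tr_V\, g\,q^{L_0-k}$ with $q=e^{2\pi i\tau}$, the character of $V(g)$ is $Z^g(\tau)=Z_g(-1/\tau)$. The dimensions in $V(g)$ lie in $\frac12\Z$, or else in $\frac14+\frac12\Z$. In the second case $g$ is called anomalous.
\item[(b)] The centralizer of $g$ acts projectively on $V(g)$, commuting with $L_0$. The element $g$ itself acts as a multiple of $e^{2\pi iL_0}$.
\item[(c)] If $g$ is not anomalous, the twist fields of integer dimension extend the fixed subalgebra $V^g$ to a vertex algebra, and those of half-odd dimension extend it to a vertex superalgebra. Their two point function is non-degenerate.
\end{itemize}

Let $p(n)$ be the number of partitions of $n$, and let $P(n)=p(n)-p(n-1)$ count the vacuum descendants at level $n$. These descendants are fixed by $g$, so
\begin{equation}
Z_g=\sum_{n=0}^k a_nq^{-n}+Xq+{\cal O}(q^2),\qquad a_n=P(k-n),\qquad X=\Tr_{V_{k+1}}\,g .
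\end{equation}
We write $Z^g=\sum_r b_rq^{-r}$. Thus $b_r\ge0$ counts the twisted states of dimension $k-r$. We call $r$ the depth of such a state, and we call the state light if $r\ge 0$.

We relate these coefficients by pairing with forms of weight two, as in the derivation of orbifold dimension formulae \cite{MS}. A weakly holomorphic form of weight two for $SL_2(\Z)$ is the derivative of a polynomial in $J=q^{-1}+\sum_{n\ge1} j_nq^n$, so its constant term $\CT$ vanishes. Applied to the untwisted partition function times $q\,dJ/dq$, this gives
\begin{equation}\label{dim}
N_k:=\dim V_{k+1}=\sum_{n=1}^k n\,a_n\,j_n .
\end{equation}
If $\phi$ has weight two for $\Gamma_0(2)$, we apply the same remark to $\phi+\phi|S+\phi|ST$ and find
\begin{equation}\label{res}
\CT(\phi)+2\,\CT(\phi|S)=0 .
\end{equation}
Below, $w(n)$ denotes the sum of the odd divisors of $n$.

Suppose first that $g$ is anomalous. Let $\vartheta=\sum_{n\in\Z}(-1)^nq^{n^2}=\eta(\tau)^2/\eta(2\tau)$. Then
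\begin{equation}
\vartheta^4=\sum_{n\ge0}(-1)^nr_4(n)q^n,\qquad \vartheta^4|S=-4\sum_{n\ \rm odd}w(n)q^{n/4},
\end{equation}
where $r_4(n)$ counts the representations of $n$ by four squares. The product $\vartheta^4Z_g$ is $T$ invariant and its $S$ transform is $T^2$ invariant. Hence it is a form for $\Gamma_0(2)$, and
\begin{equation}
\sum_{n=0}^k(-1)^nr_4(n)\,a_n=8\sum_{n\ \rm odd}w(n)\,b_{n/4}.
\end{equation}
Since $8$ divides $r_4(n)$ for $n>0$, it must divide $a_0=P(k)$. This is the congruence observed in \cite{Gaiotto}. For $2\le k\le10$ it leaves one case, as $P(9)=8$. There the left hand side is
\begin{equation}
8-56+96-128+48-96+96-64+0-104=-200,
\end{equation}
while the right hand side is non-negative. So no involution is anomalous for $2\le k\le10$.

From now on $g$ is non-anomalous. The form ${\cal E}=2E_2(2\tau)-E_2(\tau)=1+24\sum w(n)q^n$ obeys ${\cal E}|S=-\frac12{\cal E}(\tau/2)$. Taking $\phi={\cal E}Z_g$ in (\ref{res}) gives a sum rule for the light states,
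\begin{equation}\label{mass}
b_0+24\sum_{r>0}w(2r)\,b_r=a_0+24M_k,\qquad M_k=\sum_{n=1}^kw(n)\,a_n .
\end{equation}
Next, with $\Delta=\eta^{24}$, define
\begin{equation}
T_{2B}=\frac{\Delta(\tau)}{\Delta(2\tau)}+24=\frac1q+\sum_{n\ge1}t_nq^n,\qquad 2^{12}\frac{\Delta(2\tau)}{\Delta(\tau)}=\sum_{n\ge1}s_nq^n .
\end{equation}
Then $T_{2B}(-1/\tau)=24+\sum s_nq^{n/2}$. Taking $\phi=Z_g\,q\,dT_{2B}/dq$ gives the trace,
\begin{equation}\label{trace}
X=Y_k+\sum_{r>0}2r\,s_{2r}\,b_r,\qquad Y_k=\sum_{n=1}^kn\,a_n\,t_n .
\end{equation}
At $k=2$, with only $b_0$ and $b_{1/2}$ present, these formulae read $b_0=25-24b_{1/2}$ and $X=-4096+4096\,b_{1/2}$, in agreement with \cite{Gaiotto}. The $s_n$ grow rapidly, so to bound $X$ we need to bound the depth.

\section{Four point function of twist fields}

Let $h\in\frac12\Z$, $h>0$, be the lowest dimension in $V(g)$. By (c) there is a primary twist field $\sigma$ of dimension $h$ with unit two point function. Define
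\begin{equation}
F=z^{2h}\langle\sigma(\infty)\sigma(1)\sigma(z)\sigma(0)\rangle=1+{\cal O}(z),\qquad y=\frac{z^2}{1-z}.
\end{equation}
We will compare crossing symmetry with the vacuum block, as in Bouwknegt's study of $W$ algebras \cite{Bouwknegt}.

For either statistics, $\prod_{i<j}z_{ij}^{2h}\,\langle\sigma(z_1)\cdots\sigma(z_4)\rangle$ is a symmetric, M\"obius covariant polynomial of degree $4h$ in each point. It is therefore an invariant of degree $4h$ of the quartic with roots $z_i$. The invariants of even degree are generated by $1-z+z^2$, of degree two, and the discriminant $z^2(1-z)^2$, of degree six. Dividing by $(1-z)^{2h}$ we obtain
\begin{equation}\label{cross}
F=\sum_nF_ny^n=\sum_{0\le i\le 2h/3}c_i\,y^i(1+y)^{2h-3i},\qquad c_0=1 .
\end{equation}
The OPE of $\sigma$ with itself lies in $V$, which has no primaries of dimension $1,\dots,k$. So $F$ agrees with the Virasoro vacuum block $F^{\vac}$ through order $z^k$:
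\begin{equation}\label{gap}
F_n=F_n^{\vac}\qquad\mbox{for }n\le m:=\lfloor k/2\rfloor .
\end{equation}
The vacuum block is a sum of global blocks,
\begin{equation}
F^{\vac}=\sum_{j\ge0}\alpha_jK_j,\qquad K_j=z^{2j}\,{}_2F_1(2j,2j;4j;z)=y^j\,{}_2F_1\!\left(j,j;2j+\tfrac12;-\tfrac y4\right),
\end{equation}
and unitarity gives $\alpha_j\ge0$.

It is also useful to set $z=\theta_2^4/\theta_3^4=16q^{1/2}+\cdots$. The usual theta function identities give
\begin{equation}
y=256\,q\prod_{n\ge1}(1+q^n)^{24},\qquad E_4=\vartheta^8(1+y),\qquad 256\,\Delta=\vartheta^{24}y .
\end{equation}
Then (\ref{cross}) says that $f=\vartheta^{16h}F$ is a modular form of weight $8h$ for $SL_2(\Z)$.

\subsection*{Dimensions up to $k/4$}

Suppose that $h\le k/4$. By (\ref{cross}) and (\ref{gap}) we need $F^{\vac}_{2h}=1$.

Consider $c$ free bosons and a twist field which reflects $16h$ of them. It has dimension $h$. The exchange of the full Fock vacuum module contributes $\theta_3^{-16h}(1-z)^{-2h}=\vartheta^{-16h}$ to its four point function, normalized as $F$ \cite{Zam}. The Virasoro vacuum module is an orthogonal summand of the Fock module, and the other summands contribute positively. Hence $\sum\alpha_jK_j\le\vartheta^{-16h}$ for $0<z<1$. At $y=4$ we have $q<1/64$, so $\vartheta>1-2q>31/32$.

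The Taylor coefficients of $K_j(y)$ are bounded in absolute value by those of $y^j(1-y/4)^{-j}$, a series which equals $2^j$ at $y=4/3$. Pfaff's transformation gives $K_j(y=4)=2^j\,{}_2F_1(j,j+\frac12;2j+\frac12;\frac12)\ge2^j$. Therefore
\begin{equation}
\left(\frac{16}{9}\right)^h|F^{\vac}_{2h}|\le\sum_j\alpha_j2^j\le\sum_j\alpha_jK_j(y=4)\le\left(\frac{32}{31}\right)^{16h}<(1.67)^h .
\end{equation}
So $|F_{2h}^{\vac}|<1$, a contradiction. We conclude that $h>k/4$ for every $k$.

\subsection*{A bound on the vacuum block}

For larger $h$ we use the pillow representation of \cite{MSZ}. The four-punctured sphere is presented as a flat cylinder, $u\sim u+2\pi$, with each end folded shut by a reflection $u\to-u$. The two fields at the corners $u=0,\pi$ of one end create a state on the cylinder. Let $\psi=\sum_N\psi_N$ be its projection on the Virasoro vacuum module, with $\psi_N$ at level $N$ and $\psi_0=|0\rangle$. The result of \cite{MSZ} is
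\begin{equation}
z^{-2h}F^{\vac}=\theta_3^{\,c/2-16h}\,\big(z(1-z)\big)^{c/24-2h}\,(16q^{1/2})^{-c/24}\sum_N\|\psi_N\|^2q^{N/2}.
\end{equation}
Only even $N$ occur. With $\Phi(q)=\prod_{n\ge1}(1-q^n)$ the formula becomes
\begin{equation}\label{pillow}
\vartheta^{16h}F^{\vac}=\Phi^{c/2}A(q),\qquad A(q)=\sum_{n\ge0}A_nq^n,\qquad A_n=\|\psi_{2n}\|^2\ge0,\quad A_0=1 .
\end{equation}
We need an upper bound on $A_n$ as well.

A good coordinate at the corner $u=0$ is $u^2$. The stress tensor $T(u)$ is therefore even in $u$, with polar part $(4h-c/8)/u^2$, and similarly at $u=\pi$. The integral of $\sin(nu)T(u)$ around the cylinder picks up half of the residue at each corner. This gives
\begin{equation}\label{glue}
(L_n-L_{-n})\,\psi=\begin{cases}\epsilon\,\frac n4\,(c-32h)\,\psi&n\mbox{ even},\\ 0&n\mbox{ odd},\end{cases}
\end{equation}
where $\epsilon$ is a sign independent of $n$, whose value will not matter. Conditions of this form also define the rectangle boundary state of \cite{BDJS}. They express $L_n\psi_N$, for all $n>0$, in terms of components of lower level. The vacuum module is irreducible, so they determine $\psi$.

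Now let $\Psi$ be any solution of (\ref{glue}), with vacuum component $|0\rangle$, in any unitary chiral algebra of central charge $c$. The orthogonal projection on the Virasoro vacuum module commutes with the $L_n$, so it sends $\Psi$ to $\psi$. Hence $\|\psi_N\|\le\|\Psi_N\|$.

Assume $32h\le c$. We choose two Virasoro algebras of central charge $16h$ each, together with $c-32h$ free bosons. On the Virasoro factors take the state $\sum_ve_v\otimes e_v$, where $e_v$ runs over a real, homogeneous, orthonormal basis of the vacuum module. It is annihilated by $L_n^{(1)}-L_{-n}^{(2)}$ for all $n$, hence by the total $L_n-L_{-n}$. Its squared norms have generating function $(1-q)/\Phi$.

On each boson, with $[\beta_i,\beta_j]=i\delta_{i+j,0}$, take the state $\exp\big(\epsilon\sum_{j>0}\beta_{-j}^2/2j\big)|0\rangle$. It is annihilated by $\beta_j-\epsilon\beta_{-j}$. When $L_n-L_{-n}$ acts on it, all terms cancel except for the commutator arising from $\frac12\beta_{n/2}^2$. The eigenvalue is thus $\epsilon n/4$ for even $n$ and zero for odd $n$. Its squared norms have generating function $\Phi^{-1/2}$.

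The tensor product of these states solves (\ref{glue}). Writing $[q^n]$ for the coefficient of $q^n$, we have shown that
\begin{equation}\label{bound}
0\le A_n\le[q^n]\,\Phi^{-\nu},\qquad\nu=\frac c2-16h+1 .
\end{equation}

To use the bound, set $\kappa=12m+2-8h$, so that $\kappa\equiv2$ mod $4$. If $\kappa\ge6$ and $E_\kappa$ is the Eisenstein series, then $fE_\kappa/\Delta^m$ has weight two and no constant term. By (\ref{gap}) and (\ref{pillow}),
\begin{equation}\label{rule}
[q^m]\;\Phi^{12(k-2m)}\,E_\kappa\,A=0 .
\end{equation}

\subsection*{Even $k$}

Let $k=2m$ and suppose that $k/4<h\le7k/10$. Then $\kappa\ge6$, the ratio $\lambda=\kappa/m$ lies in $[0.8,10]$, and $\nu=2\kappa-3$. Since $\kappa\equiv2$ mod $4$,
\begin{equation}
E_\kappa=1-\sum_{n\ge1}e_nq^n,\qquad e_n=\frac{(2\pi)^\kappa}{\zeta(\kappa)\Gamma(\kappa)}\sum_{d|n}d^{\kappa-1}>0 .
\end{equation}
So (\ref{rule}) gives $A_m=\sum_{n=1}^me_nA_{m-n}\ge e_m$. Stirling's inequality $\Gamma(\kappa)\le\sqrt{2\pi/\kappa}\,(\kappa/e)^\kappa e^{1/(12\kappa)}$, with $\kappa\ge6$, bounds $e_m$ from below. Combining it with (\ref{bound}), we get for any $0<x<1$
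\begin{equation}
\frac{0.94}{m}\left(\frac{2\pi e}{\lambda}\right)^{\kappa}\le A_m\le x^{-m}\,\Phi(x)^{-2\kappa}.
\end{equation}
The pentagonal number theorem gives $\Phi(x)\ge1-x-x^2$. For $x\le1/4$ it follows that
\begin{equation}\label{delta}
0.94\,e^{m\delta_x(\lambda)}\le m,\qquad\delta_x(\lambda)=\lambda\log\frac{2\pi e}{\lambda}+\log x+2\lambda\log(1-x-x^2).
\end{equation}
The function $\delta_x$ is concave in $\lambda$, and
\begin{equation}
\delta_{1/4}(0.8)>0.46,\quad\delta_{1/4}(4)>1.4,\quad\delta_{1/20}(4)>2.3,\quad\delta_{1/20}(10)>1.2 .
\end{equation}
Thus for every $\lambda\in[0.8,10]$ there is an $x$ with $\delta_x(\lambda)>0.46$. But $e^{0.46m}\ge0.46\,e\,m>1.25\,m$, which contradicts (\ref{delta}). We conclude that
\begin{equation}\label{even}
h>\frac{7k}{10}\qquad\mbox{for every even }k .
\end{equation}

\subsection*{Odd $k\le9$}

For odd $k$ the factor $\Phi^{12}$ in (\ref{rule}) can spoil the signs, so we go through the cases we need. Only integer $h$ will be relevant. The first coefficients of the vacuum block are (see \cite{Perlmutter}, eq.~(2.15))
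\begin{align}
\alpha_1&=\frac{2h^2}{c},\qquad\alpha_2=\frac{2h^2(5h+1)^2}{5c(5c+22)},\nonumber\\
\alpha_3&=\frac{(14h^2+h)^2}{63c(70c+29)}+\frac{4h^2\big(c(70h^2+42h+8)+29h^2-57h-2\big)^2}{3c(2c-1)(5c+22)(7c+68)(70c+29)} .
\end{align}
Expanding the $K_j$ gives
\begin{equation}
F^{\vac}_1=\alpha_1,\qquad F^{\vac}_2=\alpha_2-\frac{\alpha_1}{10},\qquad F^{\vac}_3=\alpha_3-\frac{2\alpha_2}{9}+\frac{\alpha_1}{70}.
\end{equation}

For $h=1$, equation (\ref{cross}) requires $F_1=2$, which means $c=1$. For $h=2$ it requires $F_2-F_1=2$. If $k\ge5$ this implies $\alpha_2>2$, which is false. For $h=3$ it requires $F_3-3F_1=2$. If $k=7$ or $9$ this implies $\alpha_3>2$, whereas $\alpha_3<10^{-3}$. For $h=4$ it requires $F_3=2F_2$, while
\begin{equation}
F_3^{\vac}-2F_2^{\vac}=\frac{96\,(c^2-172c+196)}{c(2c-1)(7c+68)} .
\end{equation}
The numerator, familiar from the spin four $W$ algebra \cite{Bouwknegt}, has no rational root. So $h=4$ is also excluded for $k=7,9$.

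Finally take $k=9$ and $h=5$. Then $m=4$, $\kappa=10$ and $\nu=29$, and
\begin{equation}
\Phi^{12}E_{10}=1-276q-132210q^2-3585736q^3-14272731q^4+{\cal O}(q^5).
\end{equation}
As the $A_n$ are non-negative, (\ref{rule}) requires $A_4\ge14272731$. But (\ref{bound}) gives $A_4\le49880$. Altogether, if $h$ is an integer,
\begin{equation}\label{odd}
h\ge2,\ 3,\ 5,\ 6\qquad\mbox{for }k=3,\ 5,\ 7,\ 9\mbox{ respectively}.
\end{equation}

\section{$2\le k\le10$ ECFTs}

Suppose that the Monster acts non-trivially on an ECFT with $2\le k\le10$. The group is simple, so the action is faithful. Let $g$ be in the class $2A$. By Section 2 it is not anomalous. The numerical data used below are collected in Appendix A.

In this range $1\le a_0\le12$ and $M_k\le70$. By (\ref{mass}) there are at most $1692$ light twisted states. The centralizer of $g$ is the double cover $2.B$ of the Baby Monster. It is perfect, its Schur multiplier is trivial, and its smallest non-trivial representation has dimension $4371$ \cite{Atlas}. The projective action (b) therefore lifts to a linear one, which is trivial on the light states. Since $g$ acts as a multiple of $e^{2\pi iL_0}$, all light states have the same dimension modulo one. This already eliminates the $k=3$ candidate of \cite{Gaiotto}, which has twist fields of dimensions $3/2$ and $2$.

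Equation (\ref{mass}) also gives $b_0\equiv a_0\not\equiv0$ mod $24$. So there is a twisted state of dimension $k$, and all light states have integer dimension. We may now apply (\ref{even}) and (\ref{odd}). They show that the depth is at most the number $D\le3$ listed in Table 1. As $a_0<24$, equations (\ref{mass}) and (\ref{trace}) reduce to
\begin{gather}
b_1+b_2+4b_3\le M_k,\\
X=Y_k+196608\,b_1+42991616\,b_2+2592866304\,b_3 .
\end{gather}
The operator $L_{-1}$ is injective on $V(g)$, so $b_1\ge b_2\ge b_3$. Thus $(b_1,b_2,b_3)$ is a non-negative combination of the first $D$ of the vectors $(1,0,0)$, $(1,1,0)$, $(1,1,1)$. These contribute $1$, $2$, $6$ to $b_1+b_2+4b_3$. It follows that
\begin{equation}\label{upper}
X\le Y_k+M_kU_D,\qquad U_0=0,\quad U_1=196608,\quad U_2=21594112,\quad U_3=4.4\times10^8 .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|r|c|c|c}
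$k$&$M_k$&$D$&$Y_k$&$N_k$&$X$ is at most&$X$ is at least\\ \hline
2&1&0&$-4096$&$4.298\times10^{7}$&$0$&$1.8\times10^{5}$\\
3&5&1&$33882$&$2.593\times10^{9}$&$1.1\times10^{6}$&$3.3\times10^{6}$\\
4&3&1&$-200428$&$8.102\times10^{10}$&$3.9\times10^{5}$&$3.6\times10^{7}$\\
5&13&2&$950182$&$1.668\times10^{12}$&$2.9\times10^{8}$&$3.0\times10^{8}$\\
6&13&1&$-3857042$&$2.559\times10^{13}$&$0$&$2.2\times10^{9}$\\
7&29&2&$13953933$&$3.143\times10^{14}$&$6.5\times10^{8}$&$4.4\times10^{9}$\\
8&29&2&$-46099180$&$3.239\times10^{15}$&$5.9\times10^{8}$&$2.8\times10^{10}$\\
9&66&3&$141354513$&$2.892\times10^{16}$&$3.0\times10^{10}$&$8.9\times10^{10}$\\
10&70&2&$-407252831$&$2.292\times10^{17}$&$1.2\times10^{9}$&$1.2\times10^{10}$
\end{tabular}
\caption{Bounds on the $2A$ trace. The dimension $N_k$ is computed from (\ref{dim}) and truncated to four digits. The upper bound comes from (\ref{upper}), and the lower bound from the character table.}
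\end{table}

On the other hand, $V_{k+1}$ is a representation of the Monster of dimension $N_k$. For $k\le8$ we have $N_k<\chi_{16}(1)$, and all irreducible characters of degree at most $N_k$ are positive on $2A$. Hence $X$ is at least $N_k$ times the smallest ratio $\chi(2A)/\chi(1)$ among them. This gives the first seven entries of the last column.

For $k=9,10$ only $\chi_1,\dots,\chi_{20}$ can occur. Two of these, $\chi_{16}$ and $\chi_{17}$, are negative on $2A$. They are complex conjugates. The two point function makes $V_{k+1}$ a selfdual representation, so they occur with the same multiplicity $\ell$. Each pair has dimension $1.79612\ldots\times10^{16}$ and trace greater than $-5.45\times10^9$. Let $R$ be the dimension of the rest of $V_{k+1}$.

At $k=9$ we have $\ell\le1$ and $N_9<\chi_{19}(1)$. If $\ell=0$, then $X\ge4.8\times10^{-6}N_9>1.3\times10^{11}$. If $\ell=1$, then $1.095\times10^{16}<R<\chi_{18}(1)$, and
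\begin{equation}
X\ge8.7\times10^{-6}R-5.45\times10^9>8.9\times10^{10}.
\end{equation}
At $k=10$ we have $\ell\le12$. If $\ell\le11$, then $R>3.16\times10^{16}$, and
\begin{equation}
X\ge2.3\times10^{-6}R-11\times5.45\times10^9>1.2\times10^{10}.
\end{equation}
If $\ell=12$, then $1.36\times10^{16}<R<\chi_{18}(1)$, and
\begin{equation}
X\ge8.7\times10^{-6}R-12\times5.45\times10^9>5.2\times10^{10}.
\end{equation}

In every row of Table 1 the lower bound exceeds the upper bound. \emph{No ECFT with $2\le k\le10$ can have Monster symmetry.}

At $k=11$ there is room for enough copies of $\chi_{16}+\chi_{17}$ to cancel the positive contributions to $X$. This is why the argument stops at $k=10$.

\section{$k^*=6$ ESCFT}

Consider a selfdual $N=1$ SCFT with $c=72$ which has no NS superprimary of dimension at most $3$ besides the vacuum. Its partition function implies that there is exactly one Ramond state of dimension $3$, and none below \cite{Witten}. H\"ohn observed that such a theory has an ECFT as a neighbour \cite{Hoehn}. Indeed, the bosonic subalgebra $U$ contains only Virasoro descendants of the vacuum up to dimension $3$. The Ramond sector splits into two irreducible $U$ modules with integer dimensions. If $U'$ is the one without the ground state, then $U\oplus U'$ is a $k=3$ ECFT.

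A Monster action passes to this neighbour, as it does at $c=48$ in \cite{Hoehn}. The only automorphisms of the SCFT which fix $U$ pointwise are $1$ and $(-1)^F$, so the Monster would act faithfully on $U$. Being simple, it cannot exchange the two Ramond modules. A central extension of the Monster by $\Z_2$ therefore acts on $U\oplus U'$. The extension splits, because the Monster is perfect and has trivial Schur multiplier. This contradicts Section 4, so the $k^*=6$ ESCFT has no Monster symmetry either.

\section{Large even $k$}

The bound (\ref{even}) still constrains the symmetry when $k$ is large. Let $k$ be even and let $g$ be any non-anomalous involution. We write $\lesssim$ and $\approx$ for relations which hold up to factors bounded by a power of $k$. With $\gamma=\pi\sqrt{2/3}$, the standard estimates for Fourier coefficients give, for $n,r\le k$,
\begin{equation}
p(n)\approx e^{\gamma\sqrt n},\qquad j_n\approx e^{4\pi\sqrt n},\qquad|t_n|\lesssim e^{2\pi\sqrt n},\qquad s_{2r}\approx e^{4\pi\sqrt r}.
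\end{equation}

The right hand side of (\ref{mass}) is $\lesssim e^{\gamma\sqrt k}$. Each twisted primary of depth $r\ge0$ generates an irreducible Verma module, and so contributes $p(\lfloor r\rfloor)$ to $b_0$ or to $b_{1/2}$. The number of such primaries is therefore $\lesssim e^{\gamma(\sqrt k-\sqrt r)}$. By the Cauchy--Schwarz inequality, the Verma module of each one adds to (\ref{trace}) the amount
\begin{equation}
\sum_{0\le i<r}2(r-i)\,p(i)\,s_{2(r-i)}\lesssim e^{\sqrt{(16\pi^2+\gamma^2)r}} .
\end{equation}
In the same way $|Y_k|\lesssim e^{\sqrt{(4\pi^2+\gamma^2)k}}$. By (\ref{even}) we have $r<0.3k$, and these estimates combine to $|X|\lesssim e^{2.61\pi\sqrt k}$. Since $N_k\ge j_k$, we obtain for all sufficiently large even $k$
\begin{equation}\label{power}
\big|\Tr_{V_{k+1}}\,g\big|\le(\dim V_{k+1})^{0.66}.
\end{equation}

The trace of $2A$ on $V^\natural_{n+1}$ is $t_n+s_n$ \cite{CN}. It is positive, and it grows with exponent $2\pi\sqrt{2n}$, against $4\pi\sqrt n$ for the dimension. Since $1/\sqrt2>0.7$, there is a constant $C>0$ such that the trace of $2A$ on any graded piece $W$ of $V^\natural$ is at least $C(\dim W)^{0.7}$. By subadditivity the same holds for any direct sum of such pieces. This is incompatible with (\ref{power}) when $k$ is large.

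Hence, for large even $k$, no Monster action with non-anomalous $2A$ can make $V_{k+1}$ a direct sum of graded pieces of $V^\natural$. By Section 2 the anomaly condition is automatic unless $8$ divides $P(k)$. The Hecke transforms of \cite{Witten,Gaiotto} suggest one particular direct sum, with $na_n$ copies of $V^\natural_{n+1}$ as in (\ref{dim}). Our argument excludes this sum and every other choice of multiplicities.

\appendix
\section{Monster characters and Fourier coefficients}

The twenty smallest irreducible characters of the Monster are as follows \cite{Atlas}. All the others have degree greater than $2.5\times10^{17}$.
\begin{center}\small
\begin{tabular}{c|r|r|l}
$i$&$\chi_i(1)$&$\chi_i(2A)$&ratio at least\\ \hline
1&1&1&$1$\\
2&196883&4371&$2.2\times10^{-2}$\\
3&21296876&91884&$4.3\times10^{-3}$\\
4&842609326&1139374&$1.3\times10^{-3}$\\
5&18538750076&8507516&$4.5\times10^{-4}$\\
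6&19360062527&9362495&$4.8\times10^{-4}$\\
7&293553734298&53981850&$1.8\times10^{-4}$\\
8&3879214937598&337044990&$8.6\times10^{-5}$\\
9&36173193327999&1354188159&$3.7\times10^{-5}$\\
10&125510727015275&3215883115&$2.5\times10^{-5}$\\
11&190292345709543&2814161895&$1.4\times10^{-5}$\\
12&222879856734249&3864186921&$1.7\times10^{-5}$\\
13&1044868466775133&9223504989&$8.8\times10^{-6}$\\
14&1109944460516150&9697078070&$8.7\times10^{-6}$\\
15&2374124840062976&22509162496&$9.4\times10^{-6}$\\
16, 17&8980616927734375&$-2720265625$&(negative)\\
18&15178147608537368&72990279960&$4.8\times10^{-6}$\\
19&39660520552077425&128459630705&$3.2\times10^{-6}$\\
20&60359800576579350&143552415510&$2.3\times10^{-6}$
\end{tabular}
\end{center}

The coefficients which enter (\ref{dim}), (\ref{mass}) and (\ref{trace}) are given below; see \cite{CN} for $j_n$ and $t_n$. We also used $P(0)=1$, $s_2=98304$, $s_4=10747904$ and $s_6=432144384$.
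\begin{center}\small
\begin{tabular}{c|c|c|r|r}
$n$&$P(n)$&$w(n)$&$j_n$&$t_n$\\ \hline
1&0&1&196884&$276$\\
2&1&1&21493760&$-2048$\\
3&1&4&864299970&$11202$\\
4&2&1&20245856256&$-49152$\\
5&2&6&333202640600&$184024$\\
6&4&4&4252023300096&$-614400$\\
7&4&8&44656994071935&$1881471$\\
8&7&1&401490886656000&$-5373952$\\
9&8&13&3176440229784420&$14478180$\\
10&12&6&22567393309593600&$-37122048$
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, \emph{Three-dimensional gravity revisited}, arXiv:0706.3359.
\bibitem{HoehnThesis} G.~H\"ohn, \emph{Selbstduale Vertexoperatorsuperalgebren und das Babymonster}, Bonner Math. Schriften 286 (1996), arXiv:0706.0236.
\bibitem{Gaiotto} D.~Gaiotto, \emph{Monster symmetry and Extremal CFTs}, arXiv:0801.0988.
\bibitem{Hoehn} G.~H\"ohn, \emph{Self-dual vertex operator superalgebras of large minimal weight}, arXiv:0801.1822, Section 4.
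\bibitem{LinPei} Y.-H.~Lin and D.~Pei, \emph{Holomorphic CFTs and topological modular forms}, arXiv:2112.10724.
\bibitem{DLM} C.~Dong, H.~Li and G.~Mason, \emph{Modular invariance of trace functions in orbifold theory and generalized Moonshine}, Commun. Math. Phys. 214 (2000) 1.
\bibitem{EMS} J.~van Ekeren, S.~M\"oller and N.~R.~Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. 759 (2020) 61.
\bibitem{MS} S.~M\"oller and N.~R.~Scheithauer, \emph{Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra}, Ann. Math. 197 (2023) 221.
\bibitem{Bouwknegt} P.~Bouwknegt, \emph{Extended conformal algebras}, Phys. Lett. B207 (1988) 295.
\bibitem{Zam} Al.~B.~Zamolodchikov, \emph{Conformal scalar field on the hyperelliptic curve and critical Ashkin--Teller multipoint correlation functions}, Nucl. Phys. B285 (1987) 481.
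\bibitem{MSZ} J.~Maldacena, D.~Simmons-Duffin and A.~Zhiboedov, \emph{Looking for a bulk point}, arXiv:1509.03612.
\bibitem{BDJS} R.~Bondesan, J.~Dubail, J.~L.~Jacobsen and H.~Saleur, \emph{Conformal boundary state for the rectangular geometry}, Nucl. Phys. B862 (2012) 553.
\bibitem{Perlmutter} E.~Perlmutter, \emph{Virasoro conformal blocks in closed form}, arXiv:1502.07742.
\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{CN} J.~H.~Conway and S.~P.~Norton, \emph{Monstrous Moonshine}, Bull. London Math. Soc. 11 (1979) 308.
\end{thebibliography}

\end{document}
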